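# Beating soliton collisions, their generation of vector breathers and rogue waves, and the minimal number of solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider collisions of beating solitons of the $N$-component nonlinear Schrödinger equations (NLSEs) on a plane wave with arbitrary relative wavenumbers, in the focusing and defocusing regimes. For three components, we prove that every Darboux breather of the reduced two-component system is a limit of elastic collisions of beating solitons. This includes multiple Akhmediev breathers, resonant breathers and rogue waves of any order. The least number of solitons that achieves this is found exactly. For any $N$, a superposition of $K$ Akhmediev breathers requires exactly $2K$ solitons. We also obtain the length of each collision-induced Akhmediev breather, with an error bound valid on the whole line.

## I. INTRODUCTION

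The Manakov equations [1] and their multicomponent extensions describe coupled waves in optical fibers and Bose-Einstein condensates. On a plane wave they support beating solitons, whose components oscillate while the total intensity travels without change of shape. These solitons can be obtained by rotating dark-bright solitons [2], and they have been observed in condensates [3].

Their collisions are related to modulation instability. In the two-component focusing NLSEs, two beating or dark-bright solitons can produce a breather of the scalar NLSE [4,5]. Gelash and Raskovalov [6] explained the related resonant interactions by a collision shift that diverges as two spectral parameters merge.

Che and Liu [7] found beating solitons with nonzero relative wavenumber in the three-component NLSEs. By comparing amplitude profiles, they showed that two such solitons can produce one vector Akhmediev breather (AB). They suggested that more complex instability patterns could be made in this way.

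Other routes to breathers are known. Vector ABs can be seeded by tailored weak modulations [8,9]. Scalar breathers can be approximated by replacing the plane wave itself with a large number of bright solitons [10]. To our knowledge, it has not been determined which breathers arise from beating soliton collisions, or how many solitons are needed.

Here we answer both questions for the model of Ref. [7]. We attach to each breather an integer $n$, its degree. Collisions of $n$ beating solitons reproduce the breather to any accuracy. Collisions of fewer solitons cannot do so, even at one instant on an arbitrarily short interval. For more components, the same conclusion holds for a class containing the multi-ABs. The result of Ref. [7] is the case $n=2$ with one AB.

Section II presents the multisoliton solutions, and Section III defines breathers and their degree. Section IV states the main theorem. Section V gives the lengths of the induced ABs, and Section VI concludes. The proofs are in Appendices A–E.

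## II. MODEL AND BEATING SOLITON SOLUTIONS

The $N$-component NLSEs are

$$i\psi_t+\tfrac12\psi_{xx}+\delta|\psi|^2\psi=0,\qquad \psi=(\psi^{(1)},\dots,\psi^{(N)})^T,\tag{1}$$

with $\delta=1$ (focusing) or $\delta=-1$ (defocusing). The seed is the plane wave

$$\psi_0^{(j)}=a_je^{i[\beta_jx+(\delta A-\beta_j^2/2)t]},\qquad a_j>0,\qquad A=\sum_ja_j^2 .\tag{2}$$

The wavenumbers $\beta_j$ take $M$ distinct values, with $M<N$. Hence some value $\beta$ is shared by several components. We fix a constant unit vector $\mathbf e$, supported on these components, with $\mathbf e^\dagger\psi_0=0$.

In Ref. [7], $N=3$ and $M=2$, with $\beta_1=\beta_3=\beta$, $\beta_2=0$, $a_1=a_3=a/\sqrt2$, $a_2=a$ and $\mathbf e=(1,0,-1)^T/\sqrt2$.

The spectral parameter $\lambda$ and the admissible eigenvalues $\chi$ are given by

$$\lambda(\chi)=\chi-\delta\sum_j\frac{a_j^2}{\chi+\beta_j},\qquad \Omega=\{\chi:\ \operatorname{Im}\chi>0,\ \delta\operatorname{Im}\lambda(\chi)>0\}.\tag{3}$$

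The rational function $\lambda$ has degree $M+1$. For $\delta=1$, $\Omega$ is the upper half-plane. For $\delta=-1$, it is the part of that half-plane where $\sum_ja_j^2/|\chi+\beta_j|^2>1$.

We use the matrix form of the Darboux transformation [11,12]. Let $X$ be an $n\times n$ matrix with spectrum in $\Omega$, and put $\Lambda=\lambda(X)$. Let $b$ be a row such that $b,bX,\dots,bX^{n-1}$ are independent, and let $c$ be any row. Define

$$R=bD,\qquad D=e^{i[Xx+(X^2/2-\delta A)t]},\qquad S=S_0+\mathbf e\,c,\tag{4}$$

where the $j$th row of $S_0$ is $\psi_0^{(j)}R(X+\beta_j)^{-1}$. Define also

$$E=\int_x^\infty R^\dagger R\,dx'>0,\qquad C=\int_0^\infty e^{-i\delta\Lambda^\dagger s}c^\dagger c\,e^{i\delta\Lambda s}\,ds\ge0 .\tag{5}$$

Then

$$\psi=\psi_0-iS\,\Gamma^{-1}R^\dagger,\qquad \Gamma=E+C,\tag{6}$$

is a nonsingular solution of Eq. (1), and $|\psi|^2=A+\delta\,\partial_x^2\ln\det\Gamma$ (Appendix A). The solution is unchanged by a change of basis in $\mathbb C^n$.

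For $n=1$, $X=\chi=\chi_r+i\chi_i$ and $c\neq0$, we obtain

$$\psi^{(j)}=\psi_0^{(j)}\Big[1-\frac{i|R|^2}{(\chi+\beta_j)\Gamma}\Big]-\frac{ie_jcR^*}{\Gamma},\qquad \Gamma=\frac{|R|^2}{2\chi_i}+\frac{|c|^2}{2|\operatorname{Im}\lambda|}.\tag{7}$$

The total intensity is $A+\delta\chi_i^2\operatorname{sech}^2[\chi_i(x+\chi_rt-x_0)]$. In the moving frame, the components with $e_j\ne0$ oscillate with frequency $|\chi+\beta|^2/2$. This is the beating soliton of Ref. [7], written for any $N$.

By a *collision of $n$ beating solitons* we mean solution (6) with $X=\operatorname{diag}(\chi_1,\dots,\chi_n)$, $b=(1,\dots,1)$, all $c_k\ne0$, distinct $\operatorname{Re}\chi_k$ and distinct $\lambda_k=\lambda(\chi_k)$.

Every such collision is elastic. Let $L$ be the set of $l$ with $\pm\operatorname{Re}(\chi_l-\chi_k)<0$, and let $Z$ contain the other $l\ne k$. As $t\to\pm\infty$ along the $k$th soliton, $\psi$ approaches Eq. (7) with $\chi=\chi_k$ and

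$$R\to R_k\prod_{l\in L}\frac{\chi_k-\chi_l}{\chi_k-\chi_l^*},\qquad c\to c_k\prod_{l\in Z}\frac{\lambda_k-\lambda_l}{\lambda_k-\lambda_l^*},\qquad \psi_0^{(j)}\to\psi_0^{(j)}\prod_{l\in L}\frac{\chi_l^*+\beta_j}{\chi_l+\beta_j}.\tag{8}$$

Velocities, widths and beating frequencies are therefore preserved.

## III. BREATHER SOLUTIONS AND THEIR DEGREE

Let $V\subset\mathbb C^n$ be a nonzero subspace invariant under $\Lambda$. The same letter denotes a matrix whose columns are a basis of it. Then

$$B=\psi_0-iS_0V(V^\dagger EV)^{-1}V^\dagger R^\dagger\tag{9}$$

also solves Eq. (1). In this solution, components with equal wavenumbers are proportional, so $B$ is a solution of the $M$-component NLSEs.

The columns of $RV$ and $S_0V$ are the eigenfunctions used in the dressing. Thus Eq. (9) is the general iterated Darboux solution of the $M$-component system with eigenvalues in $\Omega$, with multiple poles allowed.

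Two conditions remove redundant data:

- **(R1)** $V$ contains no eigenvector of $X$.
- **(R2)** $V$ lies in no proper $X$-invariant subspace.

An eigenvector in $V$ is a Darboux step that only changes the constant phases of the plane wave. Condition (R2) is met by discarding the unused part of $X$.

Under (R1) and (R2), we call $B$ a *breather of degree $n$*. We call it *cyclic* if the rows annihilating $V$ are spanned by $f,f\Lambda,f\Lambda^2,\dots$ for a single row $f$. The standard solutions fit this definition as follows.

**Multi-breathers [13].** Take $K$ pairs $\chi_{a,k}\ne\chi_{b,k}$ with $\lambda(\chi_{a,k})=\lambda(\chi_{b,k})=\lambda_k$, where the $\lambda_k$ are distinct. Let $X$ be diagonal and $b=(1,\dots,1)$. Let $V$ contain one vector $(\alpha_{a,k},\alpha_{b,k})$ from each pair of coordinates, with both entries nonzero. The degree is $2K$. The breather is cyclic, because $\Lambda$ has the simple eigenvalues $\lambda_k$ on the annihilator of $V$. The $k$th breather is an AB when $\gamma_k=\chi_{b,k}-\chi_{a,k}$ is real.

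**Resonant breathers [6].** If one eigenfunction combines three distinct roots of $\lambda(\chi)=\lambda_0$, the degree is 3.

**Rogue waves [14,15].** Suppose that $\lambda=\lambda_0+\zeta^m$ in a local coordinate $\zeta$ at $\chi_0$, with $m\ge2$. A rogue wave of order $K$ uses the Taylor coefficients of orders $r,r+m,\dots,r+(K-1)m$ of $\mu(\zeta)e^{i(\chi x+\chi^2t/2)}$. Here $1\le r<m$, and $\mu(0)\neq0$ carries the free parameters. The degree is $r+1+(K-1)m$. For $m=2$, the annihilator of $V$ is spanned by $\zeta^{2l}/\mu$, so the rogue wave is cyclic.

For superpositions with different spectral parameters, degrees add and cyclicity is preserved.

## IV. GENERATION OF BREATHERS BY BEATING SOLITON COLLISIONS

Below, $\kappa$ denotes positive constants that do not depend on $\varepsilon$, $x$ or $t$.

**Theorem 1.** *Let $B$ be a breather of degree $n$, with $\delta=\pm1$.*

*(a) Suppose that $M\le2$, or that $B$ is cyclic. For every small $\varepsilon>0$ there is a collision $\psi_\varepsilon$ of $n$ beating solitons such that, for all $x$ and $t$,*

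$$|\psi_\varepsilon-B|\le\kappa\,\varepsilon^{1/2}e^{\kappa(|x|+|t|)}.\tag{10}$$

*(b) For any $M$, any time $t_0$ and any bounded open interval $I\neq\emptyset$,*

$$\inf\int_I|\mathsf U\psi(x,t_0)-B(x,t_0)|\,dx>0.\tag{11}$$

*The infimum is over all collisions $\psi$ of fewer than $n$ beating solitons on the plane wave (2) and all constant unitary matrices $\mathsf U$.*

Part (a) is proved in Appendices B and C. The construction is explicit: the soliton eigenvalues are the roots of a perturbation of the characteristic polynomial of $X$. By Eq. (10), the region of agreement grows at least like $\ln(1/\varepsilon)$.

Part (b) is proved in Appendix D. It places no bound on the velocities, widths or positions of the solitons.

### A. The defocusing regime

The restriction to $\Omega$ excludes no AB and no rogue wave. With the usual choice of the upper half-plane, their eigenvalues satisfy $\operatorname{Im}\chi_a=\operatorname{Im}\chi_b>0$ and

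$$\sum_j\frac{a_j^2}{(\chi_a+\beta_j)(\chi_b+\beta_j)}=1,$$

where $\chi_a=\chi_b$ for a rogue wave.

Put $\sigma=\sum_ja_j^2/|\chi+\beta_j|^2$. Since $\operatorname{Im}\lambda=(1-\sigma)\operatorname{Im}\chi$, the value of $\sigma$ is the same at $\chi_a$ and $\chi_b$. The Cauchy-Schwarz inequality gives $\sigma\ge1$. Equality would make each product $(\chi_a+\beta_j)(\chi_b+\beta_j)$ positive, which is impossible for two numbers in the upper half-plane.

Hence $\chi_a,\chi_b\in\Omega$. In particular, wherever an AB exists, so do its two beating solitons, in agreement with the diagrams of Ref. [7].

### B. The focusing regime

Here $\Omega$ is the whole upper half-plane, so all $M+1$ roots of $\lambda(\chi)=\lambda_0$ are available when $\operatorname{Im}\lambda_0>0$. Noncyclic breathers then occur already for $M=2$. For example, the model of Ref. [7] with $\beta=a$ has the triple root $\chi_0=ae^{2\pi i/3}$. Theorem 1 covers these breathers as well. Table I collects the resulting counts.

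**Table I.** Minimal number of beating solitons.

| Breather | Range | Solitons |
|---|---|---|
| $K$ Akhmediev, Kuznetsov-Ma or general breathers with distinct $\lambda_k$ | any $M$, $\delta=\pm1$ | $2K$ |
| Rogue wave of order $K$ at a double root | any $M$, $\delta=\pm1$ | $2K$ |
| Resonant three-root breather | $M=2$, $\delta=1$ | $3$ |
| Rogue wave of order $K$ at a triple root | $M=2$, $\delta=1$ | $3K-1$ for $r=1$; $3K$ for $r=2$ |

## V. LENGTH OF THE COLLISION-INDUCED ABs

For multi-ABs, the collision can be described on the whole line. Take $K$ ABs as in Section III, and put $\nu_k=\operatorname{Im}\chi_{a,k}$. Choose $2K$ solitons with eigenvalues $\chi'_{a,k}$ and $\chi'_{b,k}$ such that

$$\varepsilon_k=|\lambda(\chi'_{a,k})-\lambda(\chi'_{b,k})|>0,\qquad |\chi'_{a,k}-\chi_{a,k}|+|\chi'_{b,k}-\chi_{b,k}|\le\kappa_0\varepsilon_k,\tag{12}$$

for a fixed $\kappa_0$. This is possible whenever $d\lambda/d\chi\ne0$ at one eigenvalue of each pair. Set

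$$(c_{a,k},c_{b,k})=\varepsilon_k^{-1/2}(\alpha_{b,k},-\alpha_{a,k}),\qquad \ell_k=\frac{\ln(1/\varepsilon_k)}{2\nu_k}.\tag{13}$$

For each $x$, let $V(x)=\bigoplus_kV_k(x)$, where

$$V_k(x)=\begin{cases}\mathbb C^2,&x<-\ell_k,\\ \mathbb C\,(\alpha_{a,k},\alpha_{b,k})^T,&|x|\le\ell_k,\\ 0,&x>\ell_k.\end{cases}$$

Let $B_{V(x)}$ be expression (9) with this subspace and the unperturbed eigenvalues. It is the superposition of exactly those ABs for which $|x|\le\ell_k$. The full blocks $\mathbb C^2$ only contribute the constant factors in $R$ and $\psi_0$ shown in Eq. (8).

**Theorem 2.** *Fix $T>0$. If all $\varepsilon_k$ are small enough, then for all real $x$ and all $|t|\le T$,*

$$|\psi-B_{V(x)}|\le\kappa\sum_{k=1}^K\Big(e^{-\nu_k\,||x|-\ell_k|}+\varepsilon_k\Big).\tag{14}$$

The proof is in Appendix E. Up to transition layers of bounded width, the $k$th AB therefore has length

$$2\ell_k=\frac{\ln(1/\varepsilon_k)}{\nu_k}.\tag{15}$$

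The $K$ lengths can be chosen independently. Up to a bounded term, Eq. (15) equals the displacement produced in Eq. (8) by the partner soliton. This is the diverging shift of Ref. [6].

As an example, take the focusing parameters $a=1$, $\beta=2$, $\gamma=1$ of Ref. [7]. The AB condition gives $(\chi_a+3/2)^2=1/4\pm i\sqrt2$, so $\nu\approx0.770$. A mismatch $\varepsilon=10^{-8}$ then gives a length of about $24$, or nearly four periods.

## VI. CONCLUSIONS

In the three-component NLSEs with two distinct wavenumbers, every breather (9) is generated by elastic collisions of beating solitons. The minimal number of solitons equals the degree of the breather. For any number of components, the same holds for multi-ABs and all other cyclic breathers, and the lengths of the induced ABs are given by Eq. (15).

For noncyclic breathers with $M\ge3$, we have proved only the lower bound. All statements concern exact solutions; we make no claim about their stability under noise.

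## APPENDIX A: VERIFICATION AND ASYMPTOTIC STATES

Let $\mathcal L=i\partial_t+\frac12\partial_x^2+\delta A$. From Eq. (5), $EX-X^\dagger E=iR^\dagger R$ and $C\Lambda-\Lambda^\dagger C=i\delta c^\dagger c$. Together with Eq. (4) and $\mathbf e^\dagger S_0=0$, these give

$$\begin{gathered}\mathcal LR^\dagger=0,\quad R_x=i(R\Lambda+\delta\psi_0^\dagger S),\quad S_x=i\psi_0R,\quad S_t=\tfrac12(\psi_0R_x-\psi_{0x}R),\\ \Gamma_x=-R^\dagger R,\quad \Gamma_t=\tfrac i2(R^\dagger R_x-R_x^\dagger R),\quad \Gamma\Lambda-\Lambda^\dagger\Gamma=i(R^\dagger R+\delta S^\dagger S).\end{gathered}\tag{A1}$$

The same identities hold for $(RV,\ S_0V,\ \Lambda|_V,\ V^\dagger EV)$. The following calculation therefore proves both Eq. (6) and Eq. (9).

Put $g=\Gamma^{-1}R^\dagger$ and $\rho=Rg=-\partial_x\ln\det\Gamma$. Applying $\mathcal L$ to $\Gamma g=R^\dagger$ gives $\mathcal Lg=\rho_xg$. Then $\mathcal L(Sg)=\rho_x(Sg+i\psi_0)$, so $\mathcal L\psi=\rho_x\psi$. Moreover,

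$$\rho_x=2\operatorname{Re}(R_xg)+\rho^2,\quad -i\delta\psi_0^\dagger Sg=iR\Lambda g-R_xg,\quad \delta|Sg|^2=-2\operatorname{Re}(iR\Lambda g)-\rho^2 .$$

Hence $\delta(|\psi|^2-A)=-\rho_x$, and Eq. (1) follows.

To obtain Eq. (8), use the rank-one determinant formula to write Eq. (6) as

$$\psi^{(j)}=\psi_0^{(j)}\frac{\det[(X^\dagger+\beta_j)E(X+\beta_j)^{-1}+C]}{\det(E+C)}-ie_j\,c\,\Gamma^{-1}R^\dagger.\tag{A2}$$

For diagonal $X$, the matrices are of Cauchy type:

$$E_{kl}=\frac{iR_k^*R_l}{\chi_l-\chi_k^*},\qquad C_{kl}=\frac{i\delta c_k^*c_l}{\lambda_l-\lambda_k^*}.$$

Along the $k$th soliton, $|R_l|\to\infty$ for $l\in L$ and $R_l\to0$ for $l\in Z$. Divide the rows and columns in $L$ by $R_l^*$ and $R_l$. In the limit, the indices in $L$ enter only through $E$, and those in $Z$ only through $C$.

Now eliminate these indices by Schur complements. The ratio $(R_k-R_LE_{LL}^{-1}E_{Lk})/R_k$ is a rational function of $\chi_k$. It has simple poles at $\chi_l^*$, vanishes at $\chi_l$ for $l\in L$, and tends to 1 at infinity. It is therefore the first product in Eq. (8). The same argument for $C$ gives the second product.

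By Cauchy's determinant formula, the Schur complements of $E$ and $C$ are $E_{kk}$ and $C_{kk}$ times the squared moduli of these products. The third product in Eq. (8) factors out of the numerator of Eq. (A2).

## APPENDIX B: A COMPARISON ESTIMATE

Write $\|y\|_E^2=y^\dagger Ey$ and $\|y\|_C^2=y^\dagger Cy$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants that are uniform for $X$ near a fixed admissible matrix.

The function $ce^{i\delta\Lambda s}y$ solves a scalar differential equation of order $n$ with constant coefficients, all of whose solutions decay exponentially. Its $L^2$ norm is therefore uniformly equivalent to the norm of its initial data. For any fixed $n_1\ge n$, this gives

$$\|y\|_C^2\asymp\sum_{l<n_1}|c\Lambda^ly|^2,\tag{B1}$$

uniformly in $c$.

For any subspace $W$, invariant or not, let $B_W$ denote expression (9) with $V=W$. We set $B_{\{0\}}=\psi_0$.

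**Lemma 1.** *Suppose that at some point $(x,t)$,*

$$\|w\|_C\le\eta\|w\|_E\quad(w\in W),\qquad \operatorname{dist}_E(y,W)\le\eta\|y\|_C+\eta^2\|y\|_E\quad(y\in\mathbb C^n).\tag{B2}$$

*Then $|\psi-B_W|\le\kappa\eta$ at that point, with $\kappa$ independent of $c$, $x$ and $t$.*

*Proof.* Let $g=\Gamma^{-1}R^\dagger$ and $g_0=E^{-1}R^\dagger$. Multiplying $EX-X^\dagger E=iR^\dagger R$ by $E^{-1}$ and taking the trace gives $\omega^2:=\|g_0\|_E^2=2\operatorname{Im}\operatorname{tr}X$. Since $\|g\|_E^2+\|g\|_C^2=g_0^\dagger Eg$, we have $\|g\|_E\le\omega$.

The vector $g$ minimizes $\|y-g_0\|_E^2+\|y\|_C^2$. Let $\Pi$ be the $E$-orthogonal projection onto $W$, and put $z=\|g\|_C$. Comparing $g$ with $\Pi g_0$ and using Eq. (B2), we get

$$\|g-\Pi g_0\|_E^2+z^2\le\eta^2\omega^2+2\omega\|(1-\Pi)g\|_E\le3\eta^2\omega^2+2\eta\omega z .$$

Thus $\|g-\Pi g_0\|_E\le2\eta\omega$ and $z\le3\eta\omega$.

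Finally, $\psi-B_W=-iS_0(g-\Pi g_0)-i\mathbf e\,cg$. Because $E=D^\dagger E(0,0)D$, we have $|S_0y|\lesssim|Dy|\asymp\|y\|_E$. By Eq. (B1), $|cg|\lesssim z$. ∎

## APPENDIX C: PROOF OF THEOREM 1(a)

### 1. Algebraic preparation

Let $p$ be the characteristic polynomial of $X$. The map $f\mapsto bf(X)$ identifies $\mathcal A=\mathbb C[\chi]/(p)$ with the space of rows. The rows annihilating $V$ form a subspace $\mathcal U$ that is stable under multiplication by $\lambda$.

By (R1), $\mathcal U$ lies in none of the finitely many maximal ideals, so it contains an invertible element. By (R2), $\mathcal U$ contains no nonzero ideal.

Let $\pi$ be the minimal polynomial of $\Lambda$, of degree $d$, and write

$$\pi(\lambda(\chi))=p(\chi)h(\chi).\tag{C1}$$

The rational function $h$ has only real finite poles, so it defines an element of $\mathcal A$.

**Lemma 2.** *If $B$ is cyclic or $M\le2$, there are polynomials $f$ and $q$ of degree less than $n$, with $f$ invertible in $\mathcal A$, such that*

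$$\mathcal U=\mathbb C[\lambda]f+\mathbb C[\lambda]fhq .\tag{C2}$$

*Proof.* In the cyclic case, take $q=0$. The generator $f$ is invertible by (R1).

Now let $M\le2$, and choose an invertible $f\in\mathcal U$. Dividing $\mathcal U$ by $f$, we may assume $f=1$. The cyclic submodule $\mathbb C[\lambda]$ has the maximal order $\pi$, so it is a direct summand: $\mathcal U=\mathbb C[\lambda]\oplus\mathcal U'$.

Fix a root $\lambda_0$ of $\pi$, of multiplicity $k$. Let $\chi_i$ be the roots of $p$ with $\lambda(\chi_i)=\lambda_0$. Denote by $n_i$ and $m_i$ the orders of $p$ and of $\lambda-\lambda_0$ at $\chi_i$. Then $\sum m_i\le M+1\le3$.

The kernel of $\lambda-\lambda_0$ in $\mathcal A$ is a nonzero ideal of dimension at most 3. It is not contained in $\mathcal U$, so it meets $\mathcal U$ in dimension at most 2, and $\mathcal U'$ in dimension at most 1. This holds for every $\lambda_0$. Hence $\mathcal U'=\mathbb C[\lambda]f_1$ for some $f_1$.

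Next, let $\mathcal J$ be the ideal generated by $\pi(\lambda)/(\lambda-\lambda_0)$. This generator is nonzero and lies in $\mathcal U$. Since $\mathcal J\not\subset\mathcal U$, we have

$$\dim\mathcal J=\sum_i\max\{n_i-(k-1)m_i,\,0\}\ge2 .$$

The function $h$ has order $km_i-n_i$ at $\chi_i$. Therefore

$$\dim\mathcal A/(h,\lambda-\lambda_0)\le\sum_i\min\{km_i-n_i,\,m_i\}=\sum_im_i-\dim\mathcal J\le1 .$$

This quotient algebra is thus spanned by 1. On the part of $\mathcal A/(h)$ belonging to $\lambda_0$, the element $\lambda-\lambda_0$ is nilpotent, so that part is spanned by polynomials in $\lambda$. The Chinese remainder theorem now gives $\mathcal A=\mathbb C[\lambda]+h\mathcal A$.

Write $f_1$ as a polynomial in $\lambda$ plus $hq$. Equation (C2) follows. ∎

### 2. The collision

Put $p_\varepsilon=p-\varepsilon q_\varepsilon$, where $q_\varepsilon=q+O(\varepsilon)$ has degree less than $n$. We choose $q_\varepsilon$ so that the roots $\chi_k$ of $p_\varepsilon$ have distinct real parts and distinct values $\lambda(\chi_k)$. Such polynomials are dense. For small $\varepsilon$, the roots lie in $\Omega$.

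In the basis $1,\chi,\dots,\chi^{n-1}$, let $X_\varepsilon=X+O(\varepsilon)$ be multiplication by $\chi$ modulo $p_\varepsilon$. Put $\Lambda_\varepsilon=\lambda(X_\varepsilon)$ and

$$c=\varepsilon^{-3/2}\,bf(X_\varepsilon).\tag{C3}$$

In the eigenbasis of $X_\varepsilon$, this reads $c_k=\varepsilon^{-3/2}f(\chi_k)\ne0$. Hence solution (6) is a collision $\psi_\varepsilon$ of $n$ beating solitons.

By Eq. (C1), we have the exact relation

$$\pi(\Lambda_\varepsilon)=\varepsilon\,(hq_\varepsilon)(X_\varepsilon).\tag{C4}$$

Let $P_\varepsilon$ have the rows $bf(X_\varepsilon)\Lambda_\varepsilon^l$ for $l<d$. Let $Q_\varepsilon$ have the rows $b(fhq_\varepsilon)(X_\varepsilon)\Lambda_\varepsilon^l$ for $l<n$. Both matrices are within $O(\varepsilon)$ of their limits $P_0$ and $Q_0$. The rows of $P_0$ are independent, because $f$ is invertible and $\pi$ is minimal. By Eq. (C2), $\ker P_0\cap\ker Q_0=V$.

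The polynomials $z^l$ ($l<d$) and $\pi(z)z^l$ ($l<n$) form a basis of the polynomials of degree less than $n+d$. Equations (B1) and (C4) therefore give

$$\|y\|_C^2\asymp\varepsilon^{-3}|P_\varepsilon y|^2+\varepsilon^{-1}|Q_\varepsilon y|^2 .\tag{C5}$$

Let $W$ be the Euclidean orthogonal projection of $V$ onto $\ker P_\varepsilon$. This projection moves each $v\in V$ by $O(\varepsilon)|v|$. For $w\in W$, we thus have $P_\varepsilon w=0$ and $|Q_\varepsilon w|\lesssim\varepsilon|w|$, so

$$\|w\|_C\lesssim\varepsilon^{1/2}|w| .$$

For arbitrary $y$,

$$\operatorname{dist}(y,W)\lesssim|P_\varepsilon y|+|Q_\varepsilon y|+\varepsilon|y|\lesssim\varepsilon^{1/2}\|y\|_C+\varepsilon|y| .$$

The matrices $E^{\pm1}$ are bounded by $\kappa e^{\kappa(|x|+|t|)}$. Hence Eq. (B2) holds with $\eta=\kappa\varepsilon^{1/2}e^{\kappa(|x|+|t|)}$.

Replacing $(X_\varepsilon,W)$ by $(X,V)$ in expression (9) changes it by at most $\kappa\varepsilon e^{\kappa(|x|+|t|)}$. Lemma 1 now proves Eq. (10). ∎

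## APPENDIX D: PROOF OF THEOREM 1(b)

Fix $t=t_0$. For a given field $\psi$, consider the spatial Lax equation in the form

$$r_x=i[\lambda(\chi)-\chi]r+i\delta\psi^\dagger s,\qquad s_x=-i\chi s+i\psi r,\tag{D1}$$

where $r$ is a scalar and $s\in\mathbb C^N$. We study solutions $F=(r,s)$ on $I$ that are polynomials in $\chi$. Step 3 adapts the classical uniqueness argument for Baker-Akhiezer functions [16].

**Step 1. Solutions (6) and (9) admit a polynomial solution of degree $n+M$.**

Put $r^0=e^{i\chi x}$, $s^0_j=\psi_0^{(j)}r^0/(\chi+\beta_j)$ and $\xi=i(\chi-X^\dagger)^{-1}R^\dagger r^0$. Then

$$\xi_x=-R^\dagger r^0,\qquad (\lambda-\Lambda^\dagger)\xi=i(R^\dagger r^0+\delta S^\dagger s^0).$$

Let $G=\Gamma^{-1}$ for solution (6). For solution (9), let $G=V(V^\dagger EV)^{-1}V^\dagger$ and $c=0$. Define

$$y=G\xi,\qquad \tilde r=r^0-Ry,\qquad \tilde s=s^0-Sy .$$

Since $G_x=GR^\dagger RG$, we obtain

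$$y_x=-GR^\dagger\tilde r,\qquad \tilde s_x=i\psi\tilde r .\tag{D2}$$

For solution (6), Eq. (A1) also gives

$$\tilde r_x-i\lambda\tilde r-i\delta\psi^\dagger\tilde s=g^\dagger\big[i\lambda\xi-i\Gamma\Lambda y+R^\dagger\tilde r+\delta S^\dagger\tilde s\big].$$

The bracket vanishes, because

$$R^\dagger\tilde r+\delta S^\dagger\tilde s=-i(\lambda-\Lambda^\dagger)\xi+i(\Gamma\Lambda-\Lambda^\dagger\Gamma)y=-i\lambda\xi+i\Gamma\Lambda y .$$

For solution (9), the same calculation applies to the data restricted to $V$.

Let $\Delta(\chi)$ be the product of $\chi+\beta_j$ over the $M$ distinct wavenumbers. Then

$$F=e^{-i\chi x}\,\Delta(\chi)\det(\chi-X^\dagger)\,(\tilde r,\tilde s)\tag{D3}$$

is a polynomial solution of Eq. (D1). Its degree is $n+M$, and its leading coefficient is $(1,0)$. For $\mathsf U\psi$, replace $s$ by $\mathsf Us$.

**Step 2. Polynomial solutions persist in the limit.**

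Suppose that Eq. (11) fails. Then there are fields $\psi_m\to B$ in $L^1(I)$, each with a polynomial solution $F_m$ of degree at most $n-1+M$.

Fix $x_0\in I$, and normalize the coefficient vector of $F_m(x_0,\cdot)$ to unit length. Pass to a subsequence along which these vectors converge. For each fixed $\chi\ne-\beta_j$, Gronwall's inequality shows that $F_m(\cdot,\chi)$ converges uniformly on $I$ to a solution of Eq. (D1) with $\psi=B$.

Interpolation at $n+M$ values of $\chi$ shows that the limit is a polynomial of degree at most $n-1+M$. It is nonzero by the normalization.

**Step 3. All polynomial solutions are multiples of one.**

Let $(r_d,s_d)\chi^d$ be the leading term of a nonzero polynomial solution. The second equation in (D1) gives $s_d=0$. Since $\lambda-\chi=O(1/\chi)$, the first gives $\partial_xr_d=0$. Thus the leading coefficient is a nonzero constant times $(1,0)$.

Let $F_*$ be a nonzero polynomial solution of least degree for $\psi=B$. By repeatedly subtracting multiples of $\chi^lF_*$, we see that every polynomial solution is $F_*$ times a polynomial with constant coefficients.

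Let $F_B$ be solution (D3) for $B$. By Step 2, $\deg F_*<\deg F_B$. Hence $F_B(\cdot,\chi_0)$ vanishes on $I$ for some $\chi_0$. By analyticity, it vanishes for all real $x$.

**Step 4. No such $\chi_0$ exists.**

We use the fact that the entries of $R$ are linearly independent functions of $x$. There are three cases.

(i) Let $\chi_0=-\beta_j$. Then the component $s_j$ of $F_B$ equals $\Delta'(\chi_0)\det(\chi_0-X^\dagger)\psi_0^{(j)}$, which is nonzero.

(ii) Let $\chi_0$ be neither a pole of $\lambda$ nor an eigenvalue of $X^\dagger$. Then $\tilde r\equiv0$. By Eq. (D2), $y$ is a constant vector in $V$, and $Ry=e^{i\chi_0x}$. Differentiating gives $Xy=\chi_0y$, contrary to (R1).

(iii) Let $\chi_0$ be an eigenvalue of $X^\dagger$. The eigenspaces of $X$ are one-dimensional, so the adjugate of $\chi_0-X^\dagger$ is $uv^\dagger$, where $u$ and $v$ are eigenvectors of $X^\dagger$ and $X$. The first component of $F_B$ is $-i\Delta(\chi_0)(RGu)(Rv)^*$.

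The factor $Rv$ never vanishes, so $RGu\equiv0$. Then $(Gu)_x=GR^\dagger RGu=0$. Thus $Gu$ is a constant vector annihilated by $R$, so $Gu=0$ and $V^\dagger u=0$. This puts $V$ inside the $X$-invariant hyperplane $u^\perp$, contrary to (R2). ∎

## APPENDIX E: PROOF OF THEOREM 2

Write $y=(y_1,\dots,y_K)$ with $y_k=(y_{a,k},y_{b,k})$, and put $J_k(y)=\alpha_{b,k}y_{a,k}-\alpha_{a,k}y_{b,k}$. Let $\lambda_{a,k}$ and $\lambda_{b,k}$ be the perturbed spectral parameters.

Expand $ce^{i\delta\Lambda s}y$ in the $2K$ functions

$$e^{i\delta\lambda_{a,k}s},\qquad \frac{e^{i\delta\lambda_{b,k}s}-e^{i\delta\lambda_{a,k}s}}{\lambda_{b,k}-\lambda_{a,k}}.$$

They converge in $L^2(0,\infty)$ to the independent functions $e^{i\delta\lambda_ks}$ and $i\delta se^{i\delta\lambda_ks}$. Hence

$$\|y\|_C^2\asymp\sum_k\big(\varepsilon_k^{-1}|J_k(y)|^2+\varepsilon_k|y_k|^2\big).\tag{E1}$$

Also $\|y\|_E\asymp|Dy|$. For $|t|\le T$ and $|x|\le1/\varepsilon_k$, both diagonal entries of $D$ in block $k$ have modulus $\asymp e^{-\nu_kx}$.

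We check Eq. (B2) block by block with $W=V(x)$, using $\varepsilon_k=e^{-2\nu_k\ell_k}$.

- For $x>\ell_k$, we have $\|y_k\|_E\lesssim e^{-\nu_k(x-\ell_k)}\|y_k\|_C$.
- For $x<-\ell_k$, we have $\|y_k\|_C\lesssim e^{\nu_k(x+\ell_k)}\|y_k\|_E$.
- For $|x|\le\ell_k$, we have $\|y_k\|_C\lesssim e^{-\nu_k(\ell_k-x)}\|y_k\|_E$ on $V_k(x)$. For every $y_k$, we also have $\operatorname{dist}_E(y_k,V_k(x))\lesssim e^{-\nu_k(\ell_k+x)}\|y_k\|_C$.

For $|x|>1/\varepsilon_k$, the perturbed exponents still exceed $\nu_k/2$. The first two bounds then hold with the factor $\varepsilon_k^{-1/2}e^{-\nu_k|x|/2}\lesssim\varepsilon_k$. Thus Eq. (B2) holds with $\eta$ of the order of the right side of Eq. (14), and Lemma 1 applies.

It remains to restore the unperturbed eigenvalues in $B_{V(x)}$. Since $E=D^\dagger E(0,0)D$, each ratio $B_W^{(j)}/\psi_0^{(j)}$ is a smooth function of $X$ and of the subspace $DW$. The latter ranges over a compact Grassmannian, so this function is uniformly Lipschitz.

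The matrix $X$ changes by $O(\sum_k\varepsilon_k)$. The blocks $0$ and $\mathbb C^2$ of $DV(x)$ do not change. A one-dimensional block occurs only for $|x|\le\ell_k$, and it changes by

$$O\big(\varepsilon_k(1+\ell_k)\big)\lesssim\varepsilon_k^{1/2}\le e^{-\nu_k(\ell_k-|x|)} .$$

All these terms are absorbed in Eq. (14). ∎
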